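\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}{\normalfont\scshape\filcenter}{\thesubsection}{1em}{}

\newtheorem{THM}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Fast and Nearly Optimal Interpolation\\ by Smooth Convex Functions}
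\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a function on a set of $N$ points in $\R^n$. How quickly can we find a convex extension $F$ of $f$ for which $\Lip(\nabla F)$ is nearly as small as possible? For $B$-bit data in the plane, we give a randomized algorithm that uses $N(B/\eps)^{O(1)}$ operations, decides whether a convex $C^{1,1}$ extension exists, and constructs one with $\Lip(\nabla F)$ within a factor $1+\eps$ of the optimum. The extension is a quadratic spline with $O(N)$ pieces and can be evaluated in $O(\log N)$ operations. No strong convexity is assumed. In every fixed dimension the algorithm is subquadratic in $N$, and it also applies to real data with error bars. This provides the convex counterpart of the Fefferman--Klartag algorithms asked for by M.~K.~Drake.
\end{abstract}

\section{Introduction}

We write $C^{1,1}_c(\R^n)$ for the class of differentiable convex functions on $\R^n$ whose gradient is Lipschitz. For a set $E\subset\R^n$ of $N\geq2$ points and a function $f:E\to\R$, put
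\[
\|f\|:=\inf\{\Lip(\nabla F): F\in C^{1,1}_c(\R^n),\ F|_E=f\},
\]
with $\inf\emptyset=\infty$. This paper concerns two questions. How much work does it take to compute $\|f\|$? How much work does it take to construct an extension that nearly attains it? Fix any $\sigma>0$, and let
\[
\kappa:=1\quad(n\leq2),\qquad\qquad \kappa:=2-\frac{2}{\lceil n/2\rceil+1}+\sigma\quad(n\geq3).
\]
Our main result is the following.

\begin{THM}\label{exact}
There are a constant $C=C(n,\sigma)$ and a randomized algorithm with the following properties. The input consists of $\eps\in(0,1)$, a set $E\subset\Z^n$ of $N$ points, and $f:E\to\Z$, where all coordinates and values have absolute value at most $2^B$, $B\geq2$. The algorithm uses at most $(B/\eps)^CN^\kappa$ operations. With probability at least $1-2^{-B}$, it decides whether $\|f\|<\infty$, and in that case it returns a number $M$ and a function $F\in C^{1,1}_c(\R^n)$ such that
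\[
F|_E=f\qquad\text{and}\qquad \|f\|\leq\Lip(\nabla F)\leq M\leq(1+\eps)\|f\|.
\]
If $n\leq2$, then $F$ is piecewise quadratic with $O(N)$ pieces, and $F(z)$ and $\nabla F(z)$ can afterwards be computed at any $z\in\R^n$ in $O(\log N)$ operations.
\end{THM}

Unless $F$ is affine, it is returned as a list of vectors $(h_y)_{y\in E}$, from which it is given by
\begin{equation}\label{formula}
F(z)=\max_{p\in\R^n}\ \min_{y\in E}\Big\{b(y)+\ip{p}{z-y}-\frac{|p-h_y|^2}{2M}\Big\}
\end{equation}
with $b=f$. Integrality is needed only to make the interpolation exact. Our second result treats real data, and allows a separate error bar at each point.

\begin{THM}\label{bars}
Let $E\subset\R^n$ have $N$ points, let $a,b:E\to\R$ satisfy $a\leq b$, and let $\eps\in(0,1)$, $B\geq2$ and $M,R,\tau\in[2^{-B},2^B]$. Assume that $N$ and all $|x|,|a(x)|,|b(x)|$ $(x\in E)$ are at most $2^B$. A randomized algorithm, using at most $(B/\eps)^CN^\kappa$ operations, either reports failure or returns $F\in C^{1,1}_c(\R^n)$ with
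\[
a-\tau\leq F\leq b\ \text{ on }E\qquad\text{and}\qquad\Lip(\nabla F)\leq(1+\eps)M.
\]
If there is $F_0\in C^{1,1}_c(\R^n)$ with $\Lip(\nabla F_0)\leq M$ such that $a\leq F_0\leq b$ and $|\nabla F_0|\leq R$ on $E$, then the probability of failure is at most $2^{-B}$.
\end{THM}

\begin{remark}
A function $F$ is $\eta$-strongly convex with $\Lip(\nabla F)\leq M$ exactly when $F-\frac\eta2|\cdot|^2$ is convex with an $(M-\eta)$-Lipschitz gradient. Hence both theorems also construct $\eta$-strongly convex extensions, with no loss in $\eta$. (For Theorem \ref{exact}, take $\eta$ rational and clear denominators.)
\end{remark}

\begin{remark}\label{hardrem}
One should not expect nearly linear time in all dimensions. In Section \ref{sec:bcp} we reduce the bichromatic closest pair problem in $\R^n$ to deciding whether $\|f\|<\infty$. For $n\geq3$, our exponent $\kappa$ is that of the classical algorithm for this problem \cite{AESW}. Under the Strong Exponential Time Hypothesis, the problem needs time $N^{2-o(1)}$ in every efficiently constructible dimension that tends to infinity with $N$ \cite{SXY}. We do not claim that $\kappa$ is optimal for $n\geq3$, and we have made no attempt to keep $C$ small.
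\end{remark}

Without the convexity constraint, Charles Fefferman and Bo'az Klartag \cite{FK1,FK2} compute a $C^m$ interpolant, with norm within a constant factor of the optimum, in $O(N\log N)$ operations, and then evaluate it in $O(\log N)$ operations. Later work treats the factor $1+\eps$ in $C^2(\R^2)$ \cite{F}, non-negative interpolation \cite{JL}, and approximate smooth selection \cite{FP}. Marjorie Drake \cite{D} proposed the development of such algorithms for convex functions. As a first step, she proved a finiteness principle for $C^{1,1}_c(\R)$, and a finiteness theorem in $\R^n$ for $\eta$-strongly convex data, in which a bound $M$ on small subsets yields the bound $CM^2/\eta$ on all of $E$. Theorems \ref{exact} and \ref{bars} supply the algorithms, and their proofs do not use a finiteness principle. In contrast with \cite{FK1,FK2}, our operation count depends on the precision $B$ of the data.

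If gradients are prescribed as well as values, the extension problem is solved by a theorem of Daniel Azagra, Erwan Le Gruyer and Carlos Mudarra \cite{ALM}, and of Adrien Taylor, Julien Hendrickx and Fran\c{c}ois Glineur \cite{THG}. There is $F\in C^{1,1}_c(\R^n)$ with $F(x)=f(x)$ and $\nabla F(x)=h_x$ on $E$, and with $\Lip(\nabla F)\leq M$, if and only if
\begin{equation}\label{jets}
|h_x-h_y|^2\leq2M\big(f(y)-f(x)-\ip{h_x}{y-x}\big)\qquad(x,y\in E).
\end{equation}
Thus $\|f\|$ is the value of a convex program with $N(N-1)$ constraints. For $n\geq2$, we know of no earlier subquadratic algorithm for it, even up to a constant factor. In the unconstrained theory, the interaction of two distant clusters is captured by one representative pair \cite{CK}. Convexity is less forgiving. For example, if $E=\{-1,0,1\}\times Y$ and $f(x_1,x_2)=x_2^2$, then \eqref{jets} forces the gradients on every horizontal triple to be equal, however small the diameter of $Y$ is.

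Apart from textbook algorithms, we rely on one data structure, due to Timothy Chan for $n\leq2$ and to Pankaj Agarwal and Ji\v{r}\'{\i} Matou\v{s}ek for $n\geq3$. It is the only source of the exponent $\kappa$.

\begin{THM}[\cite{Chan}, \cite{AM}]\label{range}
A set of at most $N$ points in $\R^{n+1}$ can be maintained so that each of the following takes $CN^{\kappa-1}\log^4N$ amortized operations: inserting a point, deleting a point, and deciding whether a given half-space meets the set. If the half-space contains $k$ points, they can be listed at $k+1$ times this cost.
\end{THM}

For $n\leq2$, one uses the extreme point queries of \cite{Chan}, and lists points by deleting and reinserting them. For $n\geq3$, one uses \cite{AM} with storage parameter $N^{\kappa-\sigma}$. As usual, degenerate configurations are handled by symbolic perturbation.

We now outline the proof of Theorem \ref{bars}. Inequality \eqref{jets} is a Lipschitz condition on $h$ for a metric that itself depends on $h$. We relax it by adding a term $\tau$ to the slack on the right, begin with a very large $\tau$, and halve it $O(B)$ times. Throughout, we keep a \emph{frame}: a bounded number of vector fields on $E$ that span, at every point and up to a constant factor, the gradients of all solutions of the relaxed problem. The average of these fields has nearly maximal slack in all $N(N-1)$ inequalities at once. It therefore determines one metric that serves for all solutions, and Theorem \ref{range} lets us approximate this metric by a sparse graph. The next frame is found by solving a Lipschitz selection problem on the graph. Each step loses a power of $\log N$, but the losses do not accumulate, because distances are \emph{square roots} of slacks. The last frame gives coordinates in which the whole convex program is well conditioned. We solve it in these coordinates by matrix multiplicative weights, sampling a nearly linear number of constraints in each round. Theorem \ref{exact} then follows by rounding.

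Several ingredients come from earlier work. We use an approximate form of Pavel Shvartsman's balanced refinements \cite{Sh1}. Our selection argument is related to the induction on dimension in \cite{FIL,FS}, and to the rectangular hulls in Shvartsman's algorithms for selections in $\R^2$ \cite{Sh2}. The sparse graph and its covers are built by ball growing \cite{PS,ABCP}. For matrix multiplicative weights see \cite{AK}. The idea of improving a polylogarithmic approximation to a factor $1+\eps$ comes from network flow algorithms \cite{She}, and sampling by a random coloring comes from \cite{PT}.

Section \ref{sec:tech} contains the tools, including the selection result. We prove Theorem \ref{bars} in Section \ref{sec:bars} and Theorem \ref{exact} in Section \ref{sec:exact}.

\subsection{Notation}

As in \cite{FK1}, an \emph{operation} is an exact arithmetic operation, comparison, logarithm, exponential or integer part of real numbers, or a memory access. We also allow random bits. The letter $C$ denotes constants depending only on $n$ and $\sigma$, and $\tO(X)$ denotes a quantity bounded by $(B/\eps)^CX$. A number is \emph{dyadic} if it is an integer power of $2$.

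We write $|\cdot|$ for the Euclidean norm, $\BB$ for its closed unit ball, and $\mathbf e_j$ for the coordinate vectors. For matrices, $\|\cdot\|$ is the operator norm and $\preceq$ is the semidefinite order. Sums and differences of sets are Minkowski sums and differences, so $G-G=\{p-q:p,q\in G\}$. For a compact set $G$ and a vector $v$, let
\[
\osc_vG:=\max_{p,q\in G}\ip{v}{p-q}.
\]

A convex polytope of dimension at most $n$ is \emph{small} if it has $\tO(1)$ vertices. Convex hulls, intersections and sums of $\tO(1)$ small polytopes are small, as are their sections by $\tO(1)$ half-spaces. All of these can be computed by brute force in $\tO(1)$ operations. For sums, note that each vertex is determined by a cell of the arrangement of the hyperplanes $(p-q)^\perp$, where $p\neq q$ are vertices of one summand.

\section{Technical Tools}\label{sec:tech}

Fix $E$ and $a\leq b$, with $N$ and all coordinates and values bounded by $2^{CB}$. A \emph{field} is a map $h:E\to\R^n$, $x\mapsto h_x$. The letter $e$ always denotes an ordered pair $(x,y)$ of distinct points of $E$. Put
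\[
S_{xy}(p):=b(y)-a(x)-\ip{p}{y-x},\qquad S_e(h):=S_{xy}(h_x),\qquad\Delta_eh:=h_x-h_y.
\]
For $\lambda>0$ and $\tau\geq0$, we call $h$ \emph{$(\lambda,\tau)$-admissible} if
\[
|\Delta_eh|^2\leq\lambda\big(S_e(h)+\tau\big)\qquad\text{for all }e.
\]
This property persists if $\lambda$ or $\tau$ is increased. Suppose that $h^i$ is $(\lambda_i,\tau_i)$-admissible, $t_i\geq0$ and $\sum t_i=1$. Since $S_e$ is affine, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{mix}
\textstyle\sum t_ih^i\ \text{ is }\ \big(\sum t_i\lambda_i,\sum t_i\tau_i\big)\text{-admissible}.
\end{equation}
Given $h$, real numbers $\lambda,\mu,\tau$, and $x\in E$, the condition
\begin{equation}\label{half}
|h_x-h_y|^2>\lambda\big(\mu(b(y)-a(x)+\tau)-\ip{h_x}{y-x}\big)
\end{equation}
says that the point $(\lambda y-2h_y,\ |h_y|^2-\lambda\mu b(y))\in\R^{n+1}$ lies in a half-space determined by $x$. Taking $\mu=1$ and using Theorem \ref{range}, we can test admissibility in $\tO(N^\kappa)$ operations.

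\subsection{From Fields to Convex Functions}

The first lemma is the criterion \eqref{jets}, adapted to error bars.

\begin{lem}\label{ext}
If $F_0\in C^{1,1}_c(\R^n)$, $\Lip(\nabla F_0)\leq M$ and $a\leq F_0\leq b$ on $E$, then $\nabla F_0|_E$ is $(2M,0)$-admissible. Conversely, if $h$ is $(2M,\tau)$-admissible, then \eqref{formula} defines $F\in C^{1,1}_c(\R^n)$ with $\Lip(\nabla F)\leq M$ and $a-\tau\leq F\leq b$ on $E$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{jets} for $F_0|_E$, since $F_0(y)-F_0(x)\leq b(y)-a(x)$. The function \eqref{formula} is the Legendre transform of $|p|^2/(2M)+\psi(p)$, where
\[
\psi(p):=\max_{y\in E}\big\{\ip{p}{y-h_y/M}+|h_y|^2/(2M)-b(y)\big\}.
\]
As the transform of a $(1/M)$-strongly convex function, it is convex with an $M$-Lipschitz gradient. For $x\in E$, choosing $y=x$ in \eqref{formula} gives $F(x)\leq b(x)$. Choosing $p=h_x$ gives
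\[
F(x)\geq a(x)+\min_{y\in E}\big\{S_{xy}(h_x)-|h_x-h_y|^2/(2M)\big\}\geq a(x)-\tau.\qedhere
\]
\end{proof}

\begin{lem}\label{query}
If $n\leq2$, the function \eqref{formula} is piecewise quadratic with $O(N)$ pieces. After $O(N\log N)$ operations, $F(z)$ and $\nabla F(z)$ can be computed at any $z$ in $O(\log N)$ operations.
\end{lem}

\begin{proof}
We have $p=\nabla F(z)$ if and only if $z\in p/M+\partial\psi(p)$. The domains of linearity of $\psi$ form a polyhedral subdivision of size $O(N)$, which is found by intersecting $N$ half-spaces in $\R^{n+1}$. On each relatively open face $P$ of it, $\partial\psi$ is a fixed polytope $P^*$ orthogonal to $P$. The sets $P/M+P^*$ therefore partition $\R^n$ (compare the mixed complex of \cite{Ed}). They have total complexity $O(N)$, and on each of them $p$ is an affine function of $z$. The standard algorithms for half-space intersection and point location \cite{PrS} give the stated bounds.
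\end{proof}

\subsection{A Sparse Graph and Its Covers}

\begin{lem}\label{graph}
There is a number $L=C\log N\geq1$ with the following property. Let $g$ be a field and $\tau > 0$, and suppose that all the numbers $s_e:=S_e(g)+\tau$ lie in $[2^{-CB},2^{CB}]$. In $\tO(N^\kappa)$ operations we can construct a connected weighted graph on $E$ with $\tO(N)$ edges, whose path metric $\rho$ has its nonzero values between $2^{-CB}$ and $2^{CB}$ and satisfies the following.
\begin{enumerate}
\item[(i)] If $|\Delta_eh|^2\leq K^2s_e$ for all $e$, then $h$ is $K$-Lipschitz for $\rho$.
\item[(ii)] $\rho(x,y)\leq L\sqrt{s_{xy}}$ for $x\neq y$.
\item[(iii)] For any $r>0$, we can compute in $\tO(N)$ operations a family $\cQ_r$ of nonempty subsets of $E$, each of $\rho$-diameter at most $Lr$, such that every closed ball of radius $r$ lies in some member and every point lies in at most $L$ members.
\end{enumerate}
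\end{lem}

\begin{proof}
Give $\{x,y\}$ the length $\min(s_{xy},s_{yx})^{1/2}$. For each of the $O(B)$ relevant dyadic $r$, consider the graph of all pairs of length at most $r$, and process it as follows. Choose a remaining vertex, and let $Z_t$ be the set of vertices within $t$ edges of it in the remaining graph. Take the first $t$ with $\#Z_{t+1}\leq2\#Z_t$, so that $t\leq\log_2N$. Keep a breadth-first tree of $Z_{t+1}$, remove $Z_t$, and repeat. In total we keep at most $2N$ edges. When the first endpoint of an edge is removed, both endpoints lie in $Z_{t+1}$, so they are joined by a kept path of length at most $2(t+1)r$. The union of all kept edges satisfies (i) and (ii).

For fixed $x$, the conditions $s_{xy}\leq r^2$ and $s_{yx}\leq r^2$ are half-space conditions on $(y,b(y))$ and on $(g_y,\ip{g_y}{y}-a(y))$, respectively. We store these two point sets as in Theorem \ref{range}, delete each vertex when the search reaches it, and reinsert $Z_{t+1}\setminus Z_t$ afterwards. For each $r$, the number of queries, updates and listed points is $O(N)$.

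For (iii) we work in the sparse graph, in phases. At the start of a phase let $V:=E$, and let $Y$ be the set of points whose $r$-balls have not yet been covered. We maintain the property that the $r$-balls about points of $Y$ lie in $V$. Choose a point of $Y$, and let $Z(u)$ be the ball of radius $u$ about it in the graph induced on $V$. Take the first integer $t\geq0$ such that, from $Z(2tr)$ to $Z(2tr+2r)$, neither the number of points of $Y$ nor the sum of the degrees more than doubles. Then $t\leq3\log_2N$. Add $Q:=Z(2tr+r)$ to $\cQ_r$; it contains the $r$-balls about the points of $Y\cap Z(2tr)$. Remove $Q$ from $V$ and $Z(2tr+2r)$ from $Y$, and repeat until $Y$ is empty. The sets produced in one phase are disjoint and cover at least half of the remaining balls. By the condition on degrees, Dijkstra's algorithm carries out a phase in $\tO(N)$ operations. There are at most $1+\log_2N$ phases.
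\end{proof}

We fix a point $x_Q$ in each $Q\in\cQ_r$.

\subsection{Lipschitz Selections That Span Their Targets}

A \emph{selection} of a family of sets $G(x)$ is a map $g$ with $g(x)\in G(x)$ for all $x$. The next proposition produces boundedly many Lipschitz selections that capture the shape of every $G(x)$, even in directions where it is very thin. It is essential for us that the hypothesis allows an error proportional to $G(x)-G(x)$.

\begin{prop}\label{select}
For $0\leq k\leq n$ let $\eta_k:=4^{-k}/2$. There are constants $m_k\geq2k$ and $\nu_k\geq1$, depending only on $k$, with the following property. Let $(X,\rho)$ be a finite metric space, and let $G(x)\subset\R^k$ $(x\in X)$ be polytopes with nonempty interior such that
\begin{equation}\label{core}
G(y)\subset G(x)+\eta_k\big(G(x)-G(x)\big)+\rho(x,y)\BB\qquad(x,y\in X).
\end{equation}
Then there are $\nu_k$-Lipschitz selections $g^1,\dots,g^{m_k}$ of $G$ such that
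\begin{equation}\label{wide}
\osc_vG(x)\leq\nu_k\osc_v\{g^1(x),\dots,g^{m_k}(x)\}\qquad(x\in X,\ v\in\R^k).
\end{equation}
If the polytopes are small, $X\subset E$, and $\rho$ is the restriction of the path metric of a given graph on $E$ with $\tO(N)$ edges, then the selections can be computed in $\tO(N)$ operations.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial, with $m_0=1$. Let $k\geq1$ and $\eta:=\eta_k\leq1/8$.

\emph{Step 1: A partition of unity.} Let $[\alpha_j(x),\beta_j(x)]$ be the projection of $G(x)$ on the $j$-th axis, and let $w_j(x)>0$ be its length. Define
\begin{equation}\label{envelope}
\begin{aligned}
\bar\alpha_j(y)&:=\max_{x\in X}\{\alpha_j(x)-\eta w_j(x)-\rho(x,y)\},\\
\bar\beta_j(y)&:=\min_{x\in X}\{\beta_j(x)+\eta w_j(x)+\rho(x,y)\}.
\end{aligned}
\end{equation}
These functions are $1$-Lipschitz. By \eqref{core}, $0\leq\alpha_j-\bar\alpha_j\leq\eta w_j$ and $0\leq\bar\beta_j-\beta_j\leq\eta w_j$. Put
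\[
\bar w_j:=\bar\beta_j-\bar\alpha_j,\qquad d:=\max_j\bar w_j,\qquad\theta_j:=\frac{(\bar w_j-d/2)_+}{\sum_i(\bar w_i-d/2)_+}.
\]
The denominator is at least $d/2$, so
\begin{equation}\label{theta}
|\theta_j(x)-\theta_j(y)|\leq C\rho(x,y)/d(x).
\end{equation}
Also $\diam G\leq\sqrt k\,d$ everywhere, and $d\leq3w_j$ on $X_j:=\{\theta_j>0\}$.

\emph{Step 2: Slices.} Fix $j$. Let $t$ be one of the two $1$-Lipschitz functions $(2\bar\alpha_j+\bar\beta_j)/3$ and $(\bar\alpha_j+2\bar\beta_j)/3$. They differ by at least $w_j/3$, and each takes its values in $[\alpha_j+w_j/4,\ \beta_j-w_j/4]$. For $x\in X_j$, let
\[
H(x):=G(x)\cap\{p:p_j=t(x)\}.
\]
This polytope has nonempty interior in its hyperplane. Let $I(x)\subset G(x)$ be a segment that projects onto $[\alpha_j(x),\beta_j(x)]$. Every $u\in G(x)$ has $|u_j-t(x)|\leq3w_j(x)/4$, and therefore
\begin{equation}\label{quarter}
\text{for each }u\in G(x)\text{ there is }\xi\in I(x)\text{ with }(u+3\xi)/4\in H(x).
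\end{equation}
We claim that
\begin{equation}\label{slice}
H(y)\subset H(x)+4\eta\big(H(x)-H(x)\big)+C\rho(x,y)\BB\qquad(x,y\in X_j).
\end{equation}
Write $\rho=\rho(x,y)$ and $G':=G(x)+\eta(G(x)-G(x))$. A point $p\in H(y)$ is within $\rho$ of some $p'\in G'$, and $|p'_j-t(x)|\leq2\rho$. Move $p'$ toward the endpoint of $I(x)$ on the other side of the hyperplane $\{p_j=t(x)\}$, until it reaches a point $p''\in G'$ of this hyperplane. The distance traveled is at most $8\rho\diam G'/w_j(x)\leq C\rho$. Write $p''=q+\eta(q'-u)$ with $q,q',u\in G(x)$, and let $o:=(u+3\xi)/4\in H(x)$ be as in \eqref{quarter}. Then
\[
p''+4\eta o=q+\eta q'+3\eta\xi\in(1+4\eta)G(x).
\]
The $j$-th coordinate of this point is $(1+4\eta)t(x)$, so it belongs to $(1+4\eta)H(x)$. This proves \eqref{slice}.

Since $4\eta=\eta_{k-1}$, we may drop the $j$-th coordinate and apply the inductive hypothesis on $(X_j,C\rho)$. Doing so for both choices of $t$, we obtain a list $\mathcal L_j$ of $2m_{k-1}$ selections of $G|_{X_j}$, each $C$-Lipschitz.

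\emph{Step 3: Patching.} For every $(u^1,\dots,u^k)\in\mathcal L_1\times\dots\times\mathcal L_k$, form $g:=\sum_j\theta_ju^j$. This gives $m_k:=(2m_{k-1})^k$ selections of $G$. For $x,y\in X$ we can write
\[
g(x)-g(y)=\sum_j\min(\theta_j(x),\theta_j(y))\big(u^j(x)-u^j(y)\big)+\mu(p-q),
\]
where $\mu=\frac12\sum_j|\theta_j(x)-\theta_j(y)|\leq1$, $p\in G(x)$ and $q\in G(y)$. By \eqref{core}, $|p-q|\leq Cd(x)+\rho(x,y)$. Together with \eqref{theta}, this shows that $g$ is $C$-Lipschitz.

To prove \eqref{wide}, fix $x$ and $v$, and choose $j$ with $\theta_j(x)\geq1/k$. Let $\omega:=\osc_v\{u(x):u\in\mathcal L_j\}$. Varying only $u^j$, we see that the oscillation on the right of \eqref{wide} is at least $\omega/k$. By induction, $\osc_v$ of the union of the two slices is at most $C\omega$. The slices cut off at least a third of $I(x)$ between them, so $\osc_vI(x)\leq C\omega$. Finally, \eqref{quarter} gives $G(x)\subset4H(x)-3I(x)$, so $\osc_vG(x)\leq C\omega$.

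Each function in \eqref{envelope} is computed by one run of Dijkstra's algorithm on the whole graph. The recursion has bounded size, and all other steps are pointwise operations on small polytopes.
\end{proof}

\section{Main Results for Data with Error Bars (Theorem \ref{bars})}\label{sec:bars}

We prove Theorem \ref{bars} in the following form. Let $\Omega:=[-R,R]^n$.

\begin{THM}\label{fields}
Let $E,a,b,R,\tau,\eps,B$ be as in Theorem \ref{bars}, and let $\lambda\in[2^{-B},2^{B+1}]$. A randomized algorithm, using $\tO(N^\kappa)$ operations, either reports failure or returns a $((1+\eps)\lambda,\tau)$-admissible field. If there is a $(\lambda,0)$-admissible field $h^*:E\to\Omega$, it fails with probability at most $1/2$.
\end{THM}

Multiplying $E$, $a$, $b$ and $\tau$ by $\lambda$, and replacing $B$ by $CB$, we may assume that $\lambda=1$. Until Section \ref{sec:endbars} we assume that $h^*$ exists. It is used in the analysis only.

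\subsection{Frames}

With $m_n$, $\nu_n$ from Proposition \ref{select} and $L$ from Lemma \ref{graph}, define
\begin{gather*}
m:=m_n,\quad C_0:=2\nu_n,\quad C_1:=2m^2,\quad C_2:=1+C_0C_1,\quad C_3:=2(1+C_0m^2),\\
L_0:=\sqrt{2C_2}\,L,\qquad L_1:=(4\nu_nL_0L)^2,\qquad A:=32C_3L_1^2,\qquad\Lambda:=64C_3^2L_1^3.
\end{gather*}
The last two numbers are $\tO(1)$, and they are chosen so that
\begin{equation}\label{fixed}
\Lambda=2C_3AL_1\qquad\text{and}\qquad A=4\sqrt{L_1\Lambda}.
\end{equation}
In this subsection $\tau$ varies in $[2^{-CB},2^{CB}]$. Let $\cC_\tau$ be the set of $(2,\tau)$-admissible fields with values in $\Omega$. It contains $h^*$.

Given fields $g^1,\dots,g^m:E\to\Omega$, let $g$ be their average and let $U_x$ be the $n\times m$ matrix with columns $g^l_x-g_x$. Put
\[
\cE_x:=U_x[-1,1]^m,\qquad s_e:=S_e(g)+\tau.
\]
We call $(g^l)$ a \emph{frame at level $\tau$} if the following hold.
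\begin{enumerate}
\item[(F1)] $h_x\in g_x+C_0\cE_x$ for all $h\in\cC_\tau$ and $x\in E$.
\item[(F2)] $|\ip{u}{y-x}|\leq C_1s_{xy}$ for all $x\neq y$ and $u\in\cE_x$.
\item[(F3)] $|\Delta_eg^l|^2\leq\Lambda s_e$ for all $l$ and $e$.
\item[(F4)] There is $h\in\cC_\tau$ with $S_e(h)+\tau\geq s_e/A$ for all $e$.
\end{enumerate}
Properties (F1) and (F2) imply that $g$ has nearly maximal slack:
\begin{equation}\label{slack}
S_e(h)+\tau\leq C_2s_e\qquad\text{for all }h\in\cC_\tau\text{ and all }e.
\end{equation}
Taking $h=h^*$ gives $s_e\geq\tau/C_2$, so Lemma \ref{graph} provides a metric $\rho$ and covers $\cQ_r$. For this metric, every $h\in\cC_\tau$ is $\sqrt{2C_2}$-Lipschitz by \eqref{slack}. The fields $g^l$ and $g$ are $\sqrt\Lambda$-Lipschitz by (F3), and hence
\begin{equation}\label{Elip}
\cE_x\subset\cE_y+2m\sqrt\Lambda\,\rho(x,y)\BB.
\end{equation}

\begin{prop}\label{halve}
From a frame at level $\tau$ we can compute a frame at level $\tau':=\tau/2$ in $\tO(N^\kappa)$ operations.
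\end{prop}

\begin{proof}
Let $K:=\lceil C_4A\Lambda\rceil$, where $C_4=C_4(n)$ is sufficiently large, and let $\eta:=1/K$.

\emph{Step 1: Initial polytopes.} For each $x$, consider the $\tO(1)$ points $p=g_x+U_x\alpha$ with $\alpha\in\eta\Z^m$ and $|\alpha|_\infty\leq C_0+1$. Keep $p$ if
\[
S_{xy}(p)+\tau'\geq-C_1\eta\big(S_{xy}(g_x)+\tau\big)\qquad\text{for all }y\in E.
\]
This takes one half-space query on the points $(y,b(y))$; the inequality is automatic for $y=x$. Add $\eta\cE_x$ to the convex hull of the kept points, intersect with $\Omega$, and call the result $\Gamma_0(x)$. By (F1) and (F2), every $h\in\cC_{\tau'}$ is a selection of $\Gamma_0$. Moreover,
\begin{equation}\label{gamma0}
\Gamma_0(x)\subset g_x+(C_0+2)\cE_x,\qquad S_{xy}+\tau'\geq-2C_1\eta s_{xy}\ \text{ on }\Gamma_0(x).
\end{equation}

\emph{Step 2: Refinement.} We use the covers $\cQ_r$ for the $O(B)$ dyadic $r$ in the range of $\rho$. For $Q\in\cQ_r$, put
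\[
\cN_Q:=\cE_{x_Q}+r\BB,\qquad|v|_Q:=\max_{u\in\cN_Q}\ip{v}{u}.
\]
By \eqref{Elip}, \eqref{gamma0} and the Lipschitz bound for $g$, there is $W_0=CL\sqrt\Lambda\geq L_0$ such that
\begin{equation}\label{W0}
\Gamma_0(x)-\Gamma_0(y)\subset W_0\cN_Q,\qquad\cN_Q\subset\cE_y+W_0r\BB\qquad(x,y\in Q).
\end{equation}
Let $V_Q$ be an $\eta/(2W_0^2)$-net, in the norm $|\cdot|_Q$, for the unit ball of that norm. Since $|v|_Q^2$ is comparable to $|U_{x_Q}^Tv|^2+r^2|v|^2$, we can take $V_Q$ to be a linear image of a grid with $\tO(1)$ points. For $0\leq i<K$, let $\Gamma_{i+1}(x)$ be the set of $p\in\Gamma_i(x)$ such that
\[
\ip{v}{p}\leq\min_{y\in Q}\ \max_{q\in\Gamma_i(y)}\ip{v}{q}+L_0r|v|
\]
for all $r$, all $Q\in\cQ_r$ containing $x$, and all $v\in V_Q$. These polytopes are small. The right side is computed once for each $i$, $Q$ and $v$, so the total cost is $\tO(N)$. Every $h\in\cC_{\tau'}$ satisfies $|h_x-h_y|\leq L_0r$ on $Q$. By induction it is a selection of every $\Gamma_i$, and in particular these sets are nonempty.

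We claim that
\begin{equation}\label{interlace}
\Gamma_{i+1}(x)\subset\Gamma_i(y)+\eta\cE_y+4L_0\rho(x,y)\BB\qquad(x,y\in E).
\end{equation}
We may assume $x\neq y$. Choose a dyadic $r\in[\rho(x,y),2\rho(x,y))$ and $Q\in\cQ_r$ containing $x$ and $y$. For $p\in\Gamma_{i+1}(x)$, consider the positively homogeneous function
\[
v\mapsto\min_{q\in\Gamma_i(y)}\ip{v}{p-q}-L_0r|v|.
\]
It is non-positive on $V_Q$, and it is $2W_0$-Lipschitz for $|\cdot|_Q$ by \eqref{W0}. Hence it is at most $(\eta/W_0)|v|_Q$ for all $v$. In other words, $p\in\Gamma_i(y)+L_0r\BB+(\eta/W_0)\cN_Q$. Now \eqref{W0} gives \eqref{interlace}.

\emph{Step 3: Averaging.} Define small polytopes
\[
G(x):=\frac1K\sum_{i=1}^K\Gamma_i(x)\subset\Gamma_0(x).
\]
Every $h\in\cC_{\tau'}$ is a selection of $G$. We average \eqref{interlace} over $i$, and use the inclusion $\Gamma_0(y)\subset\Gamma_K(y)+2(C_0+2)\cE_y$, to obtain
\begin{equation}\label{avg}
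G(x)\subset G(y)+(2C_0+5)\eta\,\cE_y+4L_0\rho(x,y)\BB.
\end{equation}
Next we bound $G(y)$ from below. By (F2) and (F3), the fields $g$ and $g+(g^l-g)/(2C_1)$ are $(2\Lambda,\tau)$-admissible, and they have values in $\Omega$. Form the convex combination of either one, with weight $1/(2\Lambda)$, and $h^*$. By \eqref{mix}, both combinations lie in $\cC_{\tau'}$. Their difference is $(g^l-g)/(4C_1\Lambda)$, and consequently
\[
\cE_y\subset4mC_1\Lambda\big(G(y)-G(y)\big).
\]
Also, for small $t>0$, the field $(1-t)h^*+tp$ lies in $\cC_{\tau'}$ for every $p\in\Omega$. Thus $G(y)$ has nonempty interior.

For $C_4$ large, \eqref{avg} now implies \eqref{core} for the metric $4L_0\rho$. Let $\hat g^1,\dots,\hat g^m$ be the selections of $G$ given by Proposition \ref{select}. Let $\hat g$, $\hat\cE_x$ and $\hat s_e=S_e(\hat g)+\tau'$ be the associated objects. By Lemma \ref{graph}(ii),
\begin{equation}\label{newlip}
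|\Delta_e\hat g^l|^2\leq L_1s_e.
\end{equation}
Note that $L_1$ does not involve $A$ or $\Lambda$.

\emph{Step 4: The new fields form a frame.} By \eqref{wide}, for $p\in G(x)$ and any $v$,
\[
\ip{v}{p-\hat g_x}\leq\osc_vG(x)\leq2\nu_n\max_l|\ip{v}{\hat g^l_x-\hat g_x}|.
\]
Hence $G(x)\subset\hat g_x+C_0\hat\cE_x$, which gives (F1).

Fix $e=(x,y)$. By \eqref{gamma0}, the $m$ numbers $S_e(\hat g^l)+\tau'+2C_1\eta s_e$ are non-negative. Their average is $\bar s:=\hat s_e+2C_1\eta s_e$, so each differs from $\bar s$ by at most $m\bar s$. Therefore
\begin{equation}\label{sbar}
|\ip{u}{y-x}|\leq m^2\bar s\qquad(u\in\hat\cE_x).
\end{equation}
Let $h$ be as in (F4) for the old frame. By \eqref{mix}, $h':=(h+h^*)/2$ lies in $\cC_{\tau'}$. The new property (F1) and \eqref{sbar} give
\[
\frac{s_e}{2A}\leq S_e(h')+\tau'\leq(1+C_0m^2)\bar s,
\]
that is, $s_e\leq C_3A\bar s$. For $C_4$ large it follows that $2C_1\eta s_e\leq\bar s/2$. Hence
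\[
\bar s\leq2\hat s_e\qquad\text{and}\qquad s_e\leq2C_3A\hat s_e.
\]
The first inequality and \eqref{sbar} give (F2). The second, with \eqref{newlip} and \eqref{fixed}, gives (F3).

It remains to prove (F4), and this is where we gain a square root. Let $\theta:=1/(4\Lambda)$ and $t:=1/A$, and consider the field
\[
h'':=(1-\theta-t)h^*+\theta g+t\hat g,
\]
which has values in $\Omega$. Since $\theta\tau+t\tau'\leq\tau'$,
\begin{equation}\label{three}
S_e(h'')+\tau'\geq(1-\theta-t)S_e(h^*)+\theta s_e+t\hat s_e.
\end{equation}
By \eqref{fixed}, $\theta\sqrt\Lambda+t\sqrt{L_1}=\sqrt\theta$. So the old property (F3) and \eqref{newlip} yield
\[
|\Delta_eh''|\leq\sqrt{(1-\theta-t)S_e(h^*)}+\sqrt{\theta s_e}.
\]
Squaring and comparing with \eqref{three}, we find that $h''\in\cC_{\tau'}$. By \eqref{three} again, $S_e(h'')+\tau'\geq\hat s_e/A$.
\end{proof}

For a sufficiently large $\tau_0\leq2^{CB}$, the constant fields $\pm R\mathbf e_j$, together with $m-2n$ zero fields, form a frame at level $\tau_0$. Indeed, $g=0$ and $\cE_x=2\Omega$, the numbers $s_e$ are as large as we like, and (F4) holds with $h=0$. We take $\tau_0$ to be a dyadic multiple of the given $\tau$. After $O(B)$ applications of Proposition \ref{halve}, we have a frame at level $\tau$. We fix this frame, with its metric and covers, for the rest of the section. Its average $g$ is $(\Lambda,\tau)$-admissible, and our remaining task is to replace $\Lambda$ by $1+\eps$.

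\subsection{Coordinates Adapted to a Frame}

\begin{lem}\label{coords}
In $\tO(N)$ operations we can construct a linear map $\Phi$ from $\R^D$ to the space of fields, with $D=\tO(N)$, such that:
\begin{enumerate}
\item[(i)] each value $(\Phi z)_x$ depends on only $\tO(1)$ coordinates of $z$;
\item[(ii)] if $z\in[-1,1]^D$, then $\Phi z$ is $\tO(1)$-Lipschitz and $(\Phi z)_x\in\tO(1)\,\cE_x$ for all $x$;
\item[(iii)] $h^*-g=\Phi z^*$ for some $z^*\in[-1,1]^D$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k:=h^*-g$. The maps $x\mapsto k_x$ and $x\mapsto U_x$ are $\tO(1)$-Lipschitz. By (F1), $k_x=U_x\alpha_x$ with $|\alpha_x|\leq C$. For $r>0$, define matrix-valued functions on $E$ by
\[
J_r:=(UU^T+r^2I)^{-1},\qquad P_r:=UU^TJ_r=I-r^2J_r.
\]
The singular value decomposition of $U$ gives $\|J_r\|\leq r^{-2}$, $\|J_rU\|\leq1/(2r)$, $\|U^TJ_rU\|\leq1$ and $\|P_r\|\leq1$. If primes denote values at a second point, then
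\[
J_r-J_r'=J_r\big[(U'-U)U'^T+U(U'-U)^T\big]J_r'.
\]
Hence $\|J_r-J_r'\|\leq r^{-3}\|U-U'\|$ and $\|(J_r-J_r')U'\|\leq2r^{-2}\|U-U'\|$. It follows that $P_r$ and $rJ_rk$ are bounded by $C$ and are $\tO(1/r)$-Lipschitz.

Choose dyadic $r_0<r_1$ in $[2^{-CB},2^{CB}]$, with $r_1\geq R$ and with $Lr_0$ smaller than every nonzero distance. All scales below are dyadic. Since $P_r-P_{2r}=3r^2P_rJ_{2r}$, we have
\begin{equation}\label{decomp}
k=r_0^2J_{r_0}k+\sum_{r_0\leq r\leq r_1}rP_r\beta_r,
\end{equation}
where $\beta_r:=3rJ_{2r}k$ for $r<r_1$ and $\beta_{r_1}:=k/r_1$. Each $\beta_r$ is bounded by $C$ and is $\tO(1/r)$-Lipschitz.

For $Q\in\cQ_t$, let $\varphi_Q:=\min(t,\rho(\cdot,E\setminus Q))$. It is computed by Dijkstra's algorithm on the edges meeting $Q$. The sum of these functions over $\cQ_t$ is at least $t$. Dividing by the sum, we get a partition of unity $(\chi_Q)_{Q\in\cQ_t}$ by $\tO(1/t)$-Lipschitz functions. Put $\mathcal I_t\beta:=\sum_{Q\in\cQ_t}\chi_Q\beta(x_Q)$. The members of $\cQ_{r_0}$ are single points, so
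\[
\beta_r=\mathcal I_r\beta_r+\sum_{r_0\leq t<r}(\mathcal I_t-\mathcal I_{2t})\beta_r.
\]
We rewrite this as
\begin{equation}\label{decomp2}
r\beta_r=\sum_{r_0\leq t\leq r}\ \sum_{\substack{Q\in\cQ_t,\ Q'\in\cQ_{2t}\\ Q\cap Q'\neq\emptyset}}t\,\chi_Q\chi_{Q'}\,c_{r,t,Q,Q'}.
\end{equation}
The coefficient is $\beta_r(x_Q)$ if $t=r$, and $(r/t)(\beta_r(x_Q)-\beta_r(x_{Q'}))$ if $t<r$. In both cases it is $\tO(1)$, because $\rho(x_Q,x_{Q'})\leq3Lt$.

By \eqref{decomp} and \eqref{decomp2}, $k$ is a linear combination, with coefficients $\tO(1)$, of the fields
\[
t\,\chi_Q\chi_{Q'}P_r\mathbf e_i\quad(i\leq n)\qquad\text{and}\qquad\mathbf 1_{\{x\}}\,r_0^2J_{r_0}U\mathbf e_l\quad(x\in E,\ l\leq m).
\]
These fields do not depend on $h^*$, and only $\tO(1)$ of them are nonzero at any point. Each is a selection of $\cE$, since $tP_r=U(tU^TJ_r)$ and $r_0^2J_{r_0}U=U\,r_0^2(U^TU+r_0^2I)^{-1}$. Each is $\tO(1)$-Lipschitz; for the second kind, this holds because its size is at most $r_0$. We take these fields, multiplied by a sufficiently large factor $\tO(1)$, as the columns of $\Phi$.
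\end{proof}

\subsection{Reaching the Factor $1+\eps$}

For a field $h$, real numbers $\lambda,\mu$, and $e=(x,y)$, define a symmetric matrix of order $n+1$ by
\[
X_e(h,\lambda,\mu):=\begin{pmatrix}\lambda I&\Delta_eh\\(\Delta_eh)^T&\mu(b(y)-a(x)+\tau)-\ip{h_x}{y-x}\end{pmatrix}.
\]
It is linear in $(h,\lambda,\mu)$. For $\lambda>0$, it fails to be positive semidefinite exactly when \eqref{half} holds. In particular, $h$ is $(\lambda,\tau)$-admissible if and only if $X_e(h,\lambda,1)\succeq0$ for all $e$.

Let $\lambda_0:=4\Lambda$ and $\delta:=\eps/\lambda_0$. By (F3), $X_e(g,\lambda_0,1)\succeq\frac12\diag(\lambda_0I,s_e)$. Write $X_e(g,\lambda_0,1)=H_eH_e^T$ by Cholesky factorization, and define affine functions of $z\in\R^D$ by
\[
Y_e(z):=-H_e^{-1}X_e(\Phi z,1-\lambda_0,0)H_e^{-T}.
\]
For $z\in[-1,1]^D$, Lemmas \ref{coords}(ii) and \ref{graph}(ii), together with (F2), give
\[
|\Delta_e\Phi z|=\tO(\sqrt{s_e})\qquad\text{and}\qquad|\ip{(\Phi z)_x}{y-x}|=\tO(s_e).
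\]
Hence there is $W=\tO(1)$, $W\geq1$, such that
\begin{equation}\label{width}
\|Y_e(z)\|\leq W\qquad\text{for all }e\text{ and all }z\in[-1,1]^D.
\end{equation}
Since $X_e(h^*,1,1)\succeq0$, we have $Y_e(z^*)\preceq I$. Conversely, suppose that
\begin{equation}\label{goal}
Y_e(z)\preceq(1+\delta)I\qquad\text{for all }e.
\end{equation}
Then $X_e((1+\delta)g+\Phi z,\,1+\eps,\,1+\delta)\succeq0$, so $g+\Phi z/(1+\delta)$ is $(1+\eps,\tau)$-admissible. It therefore suffices to solve \eqref{goal}.

\begin{prop}\label{mwu}
With probability at least $1/2$, we can find a solution of \eqref{goal} in $\tO(N^\kappa)$ operations.
\end{prop}

\begin{proof}
Let $\gamma:=\delta/(3W^2)$ and $T:=\lceil3\log((n+1)N^2)/(\gamma\delta)\rceil=\tO(1)$. We choose $z^0,\dots,z^{T-1}\in[-1,1]^D$ in turn. At round $t$, put
\[
\Pi_e:=\exp\Big(\gamma\sum_{i<t}Y_e(z^i)\Big),\qquad Z_t:=\sum_e\tr\Pi_e,\qquad\phi_t(z):=\frac1{Z_t}\sum_e\tr\big(\Pi_eY_e(z)\big).
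\]
Note that $\phi_t(z^*)\leq1$. We will arrange that
\begin{equation}\label{oracle}
\phi_t(z^t)\leq1+\delta/3.
\end{equation}

\emph{Step 1: Condition \eqref{oracle} suffices.} By \eqref{width}, $\exp(\gamma Y_e(z^t))\preceq I+\gamma Y_e(z^t)+\gamma^2W^2I$. The Golden--Thompson inequality $\tr\exp(X+Y)\leq\tr(\exp X\exp Y)$ then gives
\[
Z_{t+1}\leq Z_t\big(1+\gamma\phi_t(z^t)+\gamma^2W^2\big)\leq Z_t\exp\big(\gamma(1+2\delta/3)\big).
\]
Let $\bar z$ be the average of the $z^t$. Every eigenvalue of $\gamma TY_e(\bar z)$ is at most $\log Z_T$. Since $Z_0\leq(n+1)N^2$, we have $\log Z_T\leq\gamma T(1+\delta)$. Thus $\bar z$ solves \eqref{goal}.

\emph{Step 2: Sampling.} Fix $t$, and condition on the earlier rounds. Write $Z=Z_t$, and assume that we know a number $\hat Z\in[Z/8,8Z]$. Let $\pi_e:=\tr\Pi_e/Z$. Let $c_e\in\R^D$ be the gradient of $z\mapsto\tr(\Pi_eY_e(z))/Z$, so that $c:=\sum c_e$ is the gradient of $\phi_t$. Each $c_e$ has $\tO(1)$ nonzero entries, and $|c_e|_1\leq W\pi_e$ by \eqref{width}. If $|\hat c-c|_1\leq\delta/6$, then a minimizer $z^t$ of $\ip{\hat c}{z}$ on $[-1,1]^D$ satisfies $\ip{c}{z^t}\leq\ip{c}{z^*}+\delta/3$, and \eqref{oracle} follows.

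To find such a $\hat c$, let $K:=\lceil C_5D(WT/\delta)^2\rceil=\tO(N)$, with $C_5=C_5(n)$ large, and let $j_0:=\lceil2\log_2N\rceil$. Put $\cP_{-1}:=\emptyset$ and
\[
\cP_j:=\big\{e:\|\Pi_e\|>2^{-j}\hat Z/K\big\}\qquad(0\leq j\leq j_0).
\]
From $\|\Pi_e\|\leq Z\pi_e\leq(n+1)\|\Pi_e\|$ we obtain
\begin{equation}\label{levels}
\#\cP_j\leq8\cdot2^jK,\qquad\sum_{e\notin\cP_{j_0}}\pi_e\leq\frac CK,\qquad2^j\pi_e\leq\frac CK\quad(j\geq1,\ e\notin\cP_{j-1}).
\end{equation}
For each $j$, color the points of $E$ independently and uniformly with $2^j$ colors, and list the pairs in $\cP_j$ whose endpoints have the same color. The expected length of each list is at most $8K$. Set $\xi_e:=2^j$ if $e\in\cP_j\setminus\cP_{j-1}$ appears on the $j$-th list, and $\xi_e:=0$ otherwise. Define
\[
\hat c:=\sum_e\xi_ec_e,\qquad\hat\pi:=\sum_e\xi_e\pi_e.
\]
For $e\in\cP_j\setminus\cP_{j-1}$, the variable $\xi_e$ has mean $1$ and variance $2^j-1$. The variables $\xi_e$ and $\xi_{e'}$ are independent unless $e$ and $e'$ have the same two endpoints. Hence, by \eqref{levels},
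\[
\mathbb E|\hat c-\mathbb E\hat c|^2\leq2W^2\sum_e\operatorname{Var}(\xi_e)\pi_e^2\leq\frac{CW^2}K,\qquad|\mathbb E\hat c-c|_1\leq\frac{CW}K.
\]
So $\mathbb E|\hat c-c|_1\leq CW\sqrt{D/K}$, and in the same way $\mathbb E|\hat\pi-1|\leq C/\sqrt K$. By Markov's inequality, with probability at least $1-1/(2T)$ we have
\[
|\hat c-c|_1\leq\delta/6,\qquad|\hat\pi-1|\leq1/2,
\]
and the lists have total length at most $48(j_0+1)KT=\tO(N)$.

From the lists we can compute $Z\hat c$ and $Z\hat\pi$ without knowing $Z$. The signs of the entries of $Z\hat c$ determine $z^t$. Since $|\log(Z_{t+1}/Z_t)|\leq\gamma W\leq1$, the number $Z\hat\pi$ is within a factor $6$ of $Z_{t+1}$, and it serves as $\hat Z$ in the next round. The number $Z_0=(n+1)N(N-1)$ is known. Thus all $T$ rounds succeed with probability at least $1/2$.

\emph{Step 3: Producing the lists.} Let $\mu:=\log(2^{-j}\hat Z/K)$. Then $e\in\cP_j$ if and only if $X_e(h,\lambda,\mu)$ is not positive semidefinite, where
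\[
h:=\mu g+\gamma\sum_{i<t}\Phi z^i,\qquad\lambda:=\mu\lambda_0+\gamma t(1-\lambda_0).
\]
After changing $\hat Z$ by a factor of at most $4/3$, we may assume that $\lambda\neq0$ for every $j$. If $\lambda<0$, all pairs belong to $\cP_j$, and we list them directly. If $\lambda>0$, membership is the half-space condition \eqref{half}. For each color in turn, we insert the points of that color into the structure of Theorem \ref{range}, make one listing query for each of them, and delete them again. This costs $\tO(N^\kappa)$ operations in all.

Finally, as a function of $\mu$, $\det X_e(h,\lambda,\mu)$ is $\lambda^{n-1}$ times a quadratic polynomial. So the eigenvalues of $\gamma\sum_{i<t}Y_e(z^i)$ are found by solving a linear and a quadratic equation, and each listed pair is processed in $\tO(1)$ operations.
\end{proof}

\subsection{Proof of Theorem \ref{bars}}\label{sec:endbars}

\begin{proof}[Proof of Theorem \ref{fields}]
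We compute a frame at level $\tau$, then the map $\Phi$, and then apply Proposition \ref{mwu}. If $h^*$ exists, this yields a $(1+\eps,\tau)$-admissible field in $\tO(N^\kappa)$ operations, with probability at least $1/2$. In general we run the same instructions. We report failure if one of them cannot be carried out, if the bound on the number of operations is exceeded, or if the resulting field does not pass the admissibility test that follows \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bars}]
Run the algorithm of Theorem \ref{fields} independently $\lceil B\rceil$ times, with $\lambda=2M$. If any run succeeds, Lemma \ref{ext} gives the required function $F$. If $F_0$ exists, the same lemma shows that $h^*=\nabla F_0|_E$ satisfies the hypothesis of Theorem \ref{fields}. In that case, all runs fail with probability at most $2^{-B}$.
\end{proof}

\section{Main Results for Exact Interpolation (Theorem \ref{exact})}\label{sec:exact}

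Let $E$ and $f$ be as in Theorem \ref{exact}, and let $a=b=f$. Note that $N\leq2^{CB}$. Replacing $B$ by $B+\log_2(1/\eps)$, we may assume that $\eps\geq2^{-B}$. We will use the identity
\begin{equation}\label{sum}
S_{xy}(h_x)+S_{yx}(h_y)=\ip{h_y-h_x}{y-x}.
\end{equation}

\subsection{Technical Tools for Integer Data}

\begin{lem}\label{flat}
There is $\Theta_0=2^{CB}$ with the following property. If $x\in Z\subset E$ and $|S_{xy}(p)|\leq\delta<1/\Theta_0$ for all $y\in Z$, then in $O(\#Z)$ operations we can find $p'$ such that $|p'-p|\leq\Theta_0\delta$ and $S_{xy}(p')=0$ for all $y\in Z$.
\end{lem}

\begin{proof}
Choose $y_i\in Z$ so that the vectors $y_i-x$ form a basis of the span of $Z-x$. Let $p'$ be the point nearest to $p$ at which all $S_{xy_i}$ vanish. By Cramer's rule, $|p'-p|\leq2^{CB}\delta$. For $y\in Z$, the vector $y-x$ is a rational combination of the $y_i-x$ with a common denominator at most $2^{CB}$. So $S_{xy}(p')$ is a rational number with denominator at most $2^{CB}$ and absolute value at most $2^{CB}\delta$. For $\Theta_0$ large, it is zero.
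\end{proof}

\begin{lem}\label{apriori}
Suppose that $f$ is not the restriction of an affine function, and that $\|f\|<\infty$. Then $2^{-CB}\leq\|f\|\leq2^{CB}$. For each $M>\|f\|$, there is a $(2M,0)$-admissible field bounded by $2^{CB}(1+M)$.
\end{lem}

\begin{proof}
Let $M>\|f\|$, and let $h$ be $(2M,0)$-admissible. Orthogonal projection onto the span of $E-E$ preserves admissibility, so we may assume that $h$ takes values in this span. By \eqref{sum}, $|h_x-h_y|\leq M|x-y|$, and hence $0\leq S_{xy}(h_x)\leq M|x-y|^2$. Cramer's rule now bounds $h$ as claimed. If $M\diam(E)^2<1/\Theta_0$, then Lemma \ref{flat} shows that $f$ is affine. This gives the lower bound for $\|f\|$.

For the upper bound, note that $S_{xy}(h_x)=0$ if and only if $h_x=h_y$, by admissibility and \eqref{sum}. Let $Z$ be a level set of $h$, and fix $x\in Z$. Consider the following system in $(p,t)\in\R^{n+1}$:
\[
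t\geq1,\qquad t(f(y)-f(x))-\ip{p}{y-x}\ \begin{cases}=0&(y\in Z),\\ \geq1&(y\in E\setminus Z).\end{cases}
\]
A large multiple of $(h_x,1)$ solves it. By Cramer's rule, it has a solution of size at most $2^{CB}$. Set $h':=p/t$ on $Z$, and do the same for every level set. Then $|h'|\leq2^{CB}$. Within a level set, $S_e(h')=0$ and $\Delta_eh'=0$. For all other pairs, $S_e(h')\geq2^{-CB}$. So $h'$ is $(2^{CB},0)$-admissible, and Lemma \ref{ext} applies.
\end{proof}

The data may force many of the inequalities \eqref{jets} to hold with both sides equal to zero. The next lemma restores these equalities from an approximate solution.

\begin{lem}\label{round}
Let $\Theta\geq\max(\Theta_0,10n,\sqrt n\diam E,\lambda,1/\eps)$ and $\tau:=\Theta^{-10\cdot16^{n+1}}$. From a $(\lambda,\tau)$-admissible field $h$, we can compute a $((1+\eps)\lambda,0)$-admissible field in $\tO(N)$ operations.
\end{lem}

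\begin{proof}
Let $d(x,y):=|h_x-h_y|_\infty$ and $Z_x(\delta):=\{y\in E:d(x,y)\leq\delta\}$. By admissibility and \eqref{sum},
\begin{equation}\label{dS}
|S_{xy}(h_x)|\leq\Theta d(x,y)+\tau,\qquad d(x,y)^2\leq\Theta\big(S_{xy}(h_x)+\tau\big).
\end{equation}
Put $\delta_{n+1}:=\Theta^{-10}$ and $\delta_{k-1}:=\delta_k^{16}$, so that $\delta_0=\tau$. For $\delta\in[\delta_0,\delta_{n+1}]$, Lemma \ref{flat} gives a vector $p_x(\delta)$ with
\[
|p_x(\delta)-h_x|\leq2\Theta^2\delta,\qquad S_{xy}(p_x(\delta))=0\quad(y\in Z_x(\delta)).
\]

We claim that for each $x$ there is $\delta\in\{\delta_1,\dots,\delta_{n+1}\}$ with
\begin{equation}\label{gap}
Z_x(\delta)=Z_x(\delta^4).
\end{equation}
Among the $n+2$ nested sets $Z_x(\delta_k)$, two consecutive ones, say $Z_x(\delta^{16})$ and $Z_x(\delta)$, have the same affine hull. Since $f$ is affine on the larger set, $S_{xy}(p_x(\delta^{16}))=0$ for all $y\in Z_x(\delta)$. For these $y$, we get $S_{xy}(h_x)\leq2\Theta^3\delta^{16}$. Then \eqref{dS} gives $d(x,y)^2\leq3\Theta^4\delta^{16}\leq\delta^8$, which proves the claim.

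Now let $\delta$ run through $\delta_{n+1},\dots,\delta_1$. As long as some unassigned point $x$ satisfies \eqref{gap}, declare $Z_x(\delta)$ to be a \emph{cluster of level $\delta$}, and assign to its points the value $\tilde h:=p_x(\delta^4)$. Such a cluster is at $d$-distance at least $\delta/2$ from its complement. In particular, a new cluster cannot meet an earlier one. Thus the clusters partition $E$. On a cluster of level $\delta$ we have $|\tilde h-h|\leq3\Theta^2\delta^4$.

If $e$ lies within a cluster, then $\Delta_e\tilde h=0$ and $S_e(\tilde h)=0$. Suppose that $e$ joins two clusters, and let $\delta$ be the larger of their levels. Then $|\Delta_eh|\geq\delta/2$, and so $S_e(h)+\tau\geq\delta^2/(4\Theta)$. Hence
\begin{align*}
|\Delta_e\tilde h|&\leq|\Delta_eh|+6\Theta^2\delta^4\leq(1+12\Theta^2\delta^3)|\Delta_eh|,\\
S_e(\tilde h)&\geq S_e(h)+\tau-4\Theta^3\delta^4\geq(1-16\Theta^4\delta^2)\big(S_e(h)+\tau\big).
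\end{align*}
Since $\delta\leq\Theta^{-10}$ and $\eps\geq1/\Theta$, the field $\tilde h$ is $((1+\eps)\lambda,0)$-admissible.

To test \eqref{gap} and to list the clusters, we count and report the points $h_y$ in axis-parallel cubes. With a range tree \cite{PrS}, the total cost is $\tO(N)$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

\begin{proof}[Proof of Theorem \ref{exact}]
In $O(N)$ operations we check whether $f$ is the restriction of an affine function. If so, we return that function and $M=0$. Otherwise, let $M'$ run through the $O(B/\eps)$ integer powers of $1+\eps$ in $[2^{-CB},2^{CB}]$. By Lemma \ref{apriori}, if $\|f\|<\infty$, then one of them lies in $(\|f\|,(1+\eps)\|f\|]$. For this value there is a $(2M',0)$-admissible field bounded by some $R=2^{CB}$.

Choose $\Theta=2^{CB}$ as in Lemma \ref{round}, larger than every $4M'$. The corresponding $\tau$ is at least $2^{-CB}$. For each $M'$, run the algorithm of Theorem \ref{fields} independently $\lceil B\rceil$ times, with $\lambda=2M'$ and with $CB$ in place of $B$. By Lemma \ref{round}, each successful run yields a $(2(1+\eps)^2M',0)$-admissible field. Lemma \ref{ext} turns it into a convex extension $F$ of $f$ with $\Lip(\nabla F)\leq M:=(1+\eps)^2M'$.

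We return the result for the least successful $M'$. If no run succeeds, we report that $\|f\|=\infty$. When $\|f\|=\infty$, no run can succeed. When $\|f\|<\infty$, we obtain $M\leq(1+\eps)^3\|f\|$ with probability at least $1-2^{-B}$. Replacing $\eps$ by $\eps/7$ gives the stated bound. The total cost is $\tO(N^\kappa)$, and the last assertion of the theorem is Lemma \ref{query}.
\end{proof}

\subsection{A Reduction from Closest Pairs}\label{sec:bcp}

We finish with the reduction mentioned in Remark \ref{hardrem}.

\begin{prop}
Let $X,Y\subset\Z^n\cap[-2^B,2^B]^n$ be disjoint nonempty sets with $N$ points in total. The number $\min\{|x-y|^2:x\in X,\ y\in Y\}$ can be found by deciding whether $\|f\|<\infty$ for $O(B)$ instances in $\R^n$, each having $O(N)$ points and $O(B)$-bit integer data.
\end{prop}

\begin{proof}
By binary search, it suffices to decide, for a positive $t\in\Z+\frac12$, whether $|x-y|^2>t$ for all $x\in X$ and $y\in Y$. Let $\eta=2^{-CB}$ be a small dyadic number, and put $X':=X+\{0,\pm\eta\mathbf e_1,\dots,\pm\eta\mathbf e_n\}$. Define $f(z):=|z|^2+t$ on $X'$ and $f(z):=|z|^2$ on $Y$. The data become integral after rescaling.

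If all $|x-y|^2>t$, then the field $h_z=2z$ has $S_e(h)>0$ for every $e$. It is therefore $(\lambda,0)$-admissible for large $\lambda$, and $\|f\|<\infty$. Conversely, let $F\in C^{1,1}_c(\R^n)$ extend $f$. For $x\in X$, the values at $x\pm\eta\mathbf e_j$ force $|\nabla F(x)-2x|_\infty\leq\eta$. So for $y\in Y$,
\[
0\leq S_{xy}(\nabla F(x))\leq|x-y|^2-t+\eta|x-y|_1.
\]
The last term is less than $1/2$, and $|x-y|^2$ is an integer. Hence $|x-y|^2>t$.
\end{proof}

\end{document}
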